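\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mfC}{\mathfrak{C}}
\newcommand{\mfD}{\mathfrak{D}}
\newcommand{\mfR}{\mathfrak{R}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Metastability of random maps: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Marcondes and Vaienti on the metastability of randomly perturbed interval maps. Mixing makes the Laplace transform of the exit law of a well almost constant, and stationarity computes one of its averages exactly. No potential theory, martingale problem or spectral perturbation theorem is needed. The original statement lacks a hypothesis on the regularity of the noise. We supply it, show by an example that it cannot be omitted, and remove several of the other hypotheses.

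\medskip
\noindent\textbf{Keywords}: Metastability, Random perturbations, Expanding maps, Exit times, Stochastic stability
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An interval map may have several invariant components, each with its own absolutely continuous invariant measure. A small noise connects them: the random orbit settles in one component, stays there for a long time, and then moves to another. Marcondes and Vaienti \cite{MV} showed that, on the right time scale and from any initial point in a well, these moves are asymptotically those of a finite Markov chain. In this paper we prove their theorem by a direct argument.

\subsection{Metastability of Markov processes}

Metastability has been studied through large deviations \cite{CGOV}, potential theory \cite{BdH} and martingale problems \cite{BL10,BL15}. We use the definition of Beltr\'an and Landim \cite{BL10}, and their mean jump rates between wells. Landim, Marcondes and Seo \cite{LMS} proved that this form of metastability is equivalent to a property of the resolvent. The principle that fast mixing produces exponential exit times is older; see Aldous \cite{Al} and, for a later treatment without reversibility, \cite{FMNS}.

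\subsection{Metastability of random perturbations of a map}

Limits of invariant densities of metastable expanding maps were found in \cite{GHW} for deterministic perturbations and in \cite{BV} for random ones. Dolgopyat and Wright \cite{DW} obtained a limiting jump process for deterministic perturbations started from an invariant density; see \cite{BK} for a recent extension.

The proof in \cite{MV}, the only one we know for random maps started from a point, has four stages. The Keller--Liverani theorem \cite{KL} gives a spectral gap for the random map restricted to a component \cite[Theorem~3.4]{MV}. Comparisons between discrete and continuous time then show that solutions of the resolvent equation are almost constant on each well \cite[Theorem~3.5]{MV}. Potential theory for the time-reversed process identifies the constants \cite[Proposition~3.7]{MV}. Finally, the theorem of \cite{LMS}, which rests on tightness and a martingale problem, yields metastability. Stochastic stability is deduced by the Chen--Stein method \cite[Theorem~4.2]{MV}.

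\subsection{A direct approach}

Let $u(x)$ be the Laplace transform at $\lambda$ of the time needed to leave well $i$ from $x$, on the event that the next well is $j$. Mixing shows that $u$ is almost constant on the well. Invariance of the stationary measure shows that a certain average of $u$ over the well is \emph{exactly}
\[
\frac{\theta_\eps(i,j)}{\lambda+\sum_k\theta_\eps(i,k)},
\]
where $\theta_\eps$ denotes the mean jump rates. This is the same transform for the finite chain with rates $\theta_\eps$, so convergence follows one jump at a time. The spectral gap comes from a scalar recursion, and stochastic stability from integrating the mixing estimate.

One correction to the statement is necessary. The mixing bounds in \cite[(A7) and Theorem~3.4]{MV} are printed without the norm of the function on the right-hand side, and by homogeneity they cannot hold in that form. Once the norm is restored, the time needed to mix from a point involves the logarithm of the variation of the noise density, which diverges. Section~\ref{SecEx} shows that \cite[Theorem~3.5]{MV} and the ensuing metastability are then false unless this logarithm is restricted. We therefore prove them under one added condition, \textbf{(B5)} below. It holds for the noises in the examples of \cite{MV}, and the $o(1)$ in it cannot be replaced by any positive constant. The same logarithm has to appear in the rate of stochastic stability.

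Several ingredients are borrowed. The coupling with a restricted process and its use for the resolvent come from \cite{LMS,MV}. Recursions between a strong and a weak norm appear in \cite{GNS}, and estimates like Lemma~\ref{Lclose} go back to Keller \cite{Ke}. The formula for the average of $u$ is a version, for the chain induced on the wells, of the relation between hitting and return times \cite{HSV,HLV,Zw}. The description of the limit through successive jumps is that of \cite{DW}. Our contribution is to combine these into a proof that bypasses the machinery above.

\subsection{Paper structure}

Section~\ref{SecSet} gives the setting. Metastability and stochastic stability are stated in Sections~\ref{SecSuf} and~\ref{SecSS}. Section~\ref{SecEx} contains the counterexamples and Section~\ref{SecFin} some final remarks. The proofs are in Section~\ref{SecProofs}.

\subsection{Notation}

We write $\chi_A$ for the indicator of $A$ and $d_{TV}(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$. On a finite union of intervals, $BV$ has the norm $\|F\|=|F|_{TV}+\|F\|_1$, which dominates a multiple of $\|F\|_\infty$. Constants $C$ do not depend on $\eps$ and may change between occurrences. All limits are taken as $\eps\to0$, and $a_\eps\ll b_\eps$ means $a_\eps/b_\eps\to0$.

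\section{Metastability of randomly perturbed maps}
\label{SecSet}

Let $I$ be a compact interval, $T:I\to I$ a nonsingular map and $S=\{1,\dots,\kappa\}$. Let $T_\eps:\Omega\times I\to I$ be measurable random maps on a probability space $(\Omega,\mathcal F,\mathbb P)$. We assume the following.

\begin{itemize}
\item[\textbf{(B1)}] Up to a finite set, $I$ is the disjoint union of sets $I_i$, $i\in S$. Each is a finite union of open intervals and is $T$-invariant up to a null set. The transfer operator $P_i$ of $T|_{I_i}$ fixes a probability density $p_i\in BV(I_i)$, and there are $\Lambda\ge1$ and $0<\alpha<1$ such that
\[
\Big\|P_i^nF-p_i\int F\Big\|\le\Lambda\alpha^n\|F\|,\qquad F\in BV(I_i),\ n\ge1.
\]
\item[\textbf{(B2)}] The variable $T_\eps(x)=T_\eps(\cdot,x)$ has a density $\rho_\eps(x,\cdot)$. There are $\gamma_1,\gamma_2>0$ and $0<q_\eps\to0$ such that, for $i\in S$, $x\in I_i$ and $t>0$,
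\[
\mathbb P(|T_\eps(x)-T(x)|>t)\le\gamma_1e^{-t^2/(\gamma_2\eps^2)},\qquad
\mathbb P(T_\eps(x)\notin I_i)\le q_\eps .
\]
\item[\textbf{(B3)}] There are random maps $\tilde T^i_\eps:\Omega\times I_i\to I_i$ that agree with $T_\eps$ whenever $T_\eps(\omega,x)\in I_i$. Their averaged transfer operators $\tilde P_{\eps,i}$ on $L^1(I_i)$ satisfy, for constants $B,D>0$ and $0<\gamma<1$,
\[
\|\tilde P_{\eps,i}^nF\|\le B\gamma^n\|F\|+D\|F\|_1,\qquad F\in BV(I_i),\ n\ge1.
\]
\end{itemize}
We write $\mu_i$ for the measure with density $p_i$. The finite set in \textbf{(B1)} is never visited after time zero, and we discard it.

\subsection{Markov process and metastable wells}

Let $X_{n+1}=T_\eps(\omega_n,X_n)$ with independent $\omega_n$, and let $K$ be the transition kernel of this chain. Given $\beta_\eps\to\infty$, let $\xi_\eps(\cdot)$ be the process that follows $X$ with independent exponential holding times of rate $\beta_\eps$. Its generator is $\mcL_\eps=\beta_\eps(K-1)$. Expectation from $x$ is denoted by $\bE_x$.

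Fix Borel sets $\Delta^\eps$, the \emph{holes}. The \emph{wells} are $\mcE_i^\eps=I_i\setminus\Delta^\eps$, and $\mcE^\eps$ is their union.

\begin{itemize}
\item[\textbf{(B4)}] $\Leb(\Delta^\eps)\to0$, and $\mu_\eps$ is an invariant probability measure of $X$ with $\mu_\eps(\mcE_i^\eps)>0$ for every $i\in S$.
\end{itemize}

The \emph{order process} $Y_\eps(\cdot)$ is obtained by deleting the time that $\xi_\eps(\cdot)$ spends in $\Delta^\eps$ and recording the index of the current well. Let $R(x,\cdot)$ be the law of the position of $X$ at its first visit to $\mcE^\eps$ after time zero. For $i\ne j$, the \emph{mean jump rates} are
\[
\theta_\eps(i,j)=\frac{\beta_\eps}{\mu_\eps(\mcE^\eps_i)}\int_{\mcE^\eps_i}R(x,\mcE^\eps_j)\,\mu_\eps(dx).
\]
We put $\theta_\eps(i,i)=0$ and $\theta_\eps(i)=\sum_j\theta_\eps(i,j)$.

\subsection{Metastability}

Let $\mcL$ generate a Markov chain on $S$ with jump rates $\theta(i,j)$, where $\theta(i,i)=0$, and put $\theta(i)=\sum_j\theta(i,j)$. The process $\xi_\eps(\cdot)$ is \emph{$\mcL$-metastable} if the next two conditions hold.

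\medskip\noindent\textbf{Condition $\mfC_\mcL$.} \emph{For every $i\in S$ and all starting points $x_\eps\in\mcE_i^\eps$, the process $Y_\eps(\cdot)$ converges in law, in the Skorohod topology, to the $\mcL$-chain started at $i$.}

\medskip\noindent\textbf{Condition $\mfD$.} \emph{For every $t>0$, $\ \sup_{x\in\mcE^\eps}\bE_x\int_0^t\chi_{\Delta^\eps}(\xi_\eps(s))\,ds\to0$.}

\medskip
For $\lambda>0$ and $g:S\to\mathbb R$, put $G=\sum_ig(i)\chi_{\mcE_i^\eps}$. The bounded solution of $(\lambda-\mcL_\eps)F_\eps=G$ is
\[
F_\eps(x)=\bE_x\int_0^\infty e^{-\lambda t}G(\xi_\eps(t))\,dt .
\]
The following two conditions are required for all $\lambda$, $g$ and $i$.

\medskip\noindent\textbf{Condition $\mfR^{(1)}$.} $\ \sup_{x,y\in\mcE_i^\eps}|F_\eps(x)-F_\eps(y)|\to0$.

\medskip\noindent\textbf{Condition $\mfR_\mcL$.} $\ \sup_{x\in\mcE_i^\eps}|F_\eps(x)-(\lambda-\mcL)^{-1}g(i)|\to0$.

\section{Sufficient conditions for metastability}
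\label{SecSuf}

The first result is the uniform spectral gap of \cite[Theorem~3.4]{MV}.

\begin{theorem}
\label{Tgap}
Assume \textbf{(B1)}--\textbf{(B3)} and let $\max\{\alpha,\gamma\}<\bar\alpha<1$. There is $\bar\Lambda$ such that, for small $\eps$, the operator $\tilde P_{\eps,i}$ fixes a probability density $\tilde p^i_\eps$ with $\|\tilde p^i_\eps\|\le D$, and
\[
\Big\|\tilde P_{\eps,i}^nF-\tilde p_\eps^i\int F\Big\|\le\bar\Lambda\bar\alpha^n\|F\|,\qquad F\in BV(I_i),\ n\ge0.
\]
\end{theorem}

Since \textbf{(B1)} remains true when its constants are increased, the same constants may be used in both bounds, as is done in \cite{MV}. To start the process from a point, we need the gap to smooth the noise density before the process escapes.

\begin{itemize}
\item[\textbf{(B5)}] With $M_\eps=2+\max_i\sup_{x\in I_i}\|\rho_\eps(x,\cdot)|_{I_i}\|$,
\[
(q_\eps+\beta_\eps^{-1})\log M_\eps\to0 .
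\]
\end{itemize}

The main theorem contains the conclusions of \cite[Theorem~3.5 and Proposition~3.7]{MV} and the metastability deduced from them.

\begin{theorem}
\label{Tmain}
Assume \textbf{(B1)}--\textbf{(B5)}.
\begin{itemize}
\item[(i)] Conditions $\mfR^{(1)}$ and $\mfD$ hold.
\item[(ii)] The process $\xi_\eps(\cdot)$ is $\mcL$-metastable if, and only if,
\begin{equation}
\label{H0}\tag{H0}
\theta_\eps(i,j)\to\theta(i,j)\quad\text{for all }i,j\in S.
\end{equation}
In that case $\mfR_\mcL$ holds.
\end{itemize}
\end{theorem}

\begin{remark}
Assumptions \textbf{(B1)}--\textbf{(B4)} are among those of \cite{MV}, with $\|F\|$ restored in \textbf{(B1)}. We do not use their (A1.4), (A5) or (A6), the aperiodicity and uniqueness in (A4), or the irreducibility of $\mcL$. Nor do we assume condition (b) of \cite[Theorem~3.4]{MV}. Its intended meaning is that $\tilde P_{\eps,i}-P_i$ tends to zero in norm from $BV$ to $L^1$, and Lemma~\ref{Lclose} shows that this is automatic.
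\end{remark}

\begin{remark}
Suppose, as in \cite{MV}, that \eqref{H0} holds with $\mcL$ irreducible, $\kappa\ge2$ and $\mu_\eps(\mcE_i^\eps)$ bounded below. In $n$ steps the stationary chain begins on average $n\beta_\eps^{-1}\sum_i\mu_\eps(\mcE_i^\eps)\theta_\eps(i)$ passages from one well to another. All but the last contain a change of component within those steps, and there are on average at most $nq_\eps$ such changes. Hence $\beta_\eps^{-1}\le Cq_\eps$, and \textbf{(B5)} reduces to $q_\eps\log M_\eps\to0$. This holds in the examples of \cite{MV}, where $M_\eps=O(1/\eps)$ and $q_\eps$ is of the order of a positive power of $\eps$.
\end{remark}

\section{Stochastic stability}
\label{SecSS}

Let $d_\eps\in(0,1/2]$ satisfy $\|(\tilde P_{\eps,i}-P_i)\tilde p_\eps^i\|_1\le d_\eps\|\tilde p^i_\eps\|$ for all $i$. By Lemma~\ref{Lclose}, the choice $d_\eps=C\sqrt{\eps+q_\eps}$ is available for small $\eps$.

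\begin{theorem}
\label{Tss}
Assume \textbf{(B1)}--\textbf{(B5)}. For small $\eps$,
\[
d_{TV}\Big(\mu_\eps,\sum_i\mu_\eps(I_i)\mu_i\Big)\le C\Big(q_\eps\log\frac{M_\eps}{q_\eps}+d_\eps\log\frac1{d_\eps}\Big).
\]
If $\xi_\eps(\cdot)$ is $\mcL$-metastable and $\mcL$ is irreducible with invariant law $\pi$, then $\mu_\eps(I_i)\to\pi(i)$, and so $\mu_\eps\to\sum_i\pi(i)\mu_i$ in total variation.
\end{theorem}

Replacing the weights by $\pi(i)$ costs at most $\sum_i|\mu_\eps(I_i)-\pi(i)|$. This gives the bound of \cite[Theorem~4.2]{MV} whenever $M_\eps$ is at most a power of $1/q_\eps$, as in the examples there. In general $M_\eps$ cannot be removed; see Section~\ref{SecEx2}.

\section{Example: A tent map with very fine noise}
\label{SecEx}

This section is not used in the proofs. Let $I=[-1,1]$, $I_1=(-1,0)$ and $I_2=(0,1)$. Let $T$ be odd with $T(x)=|2x-1|$ on $I_2$, so that $1/3$ is a fixed point. For $x\in I_i$, let $\tilde T_\eps(x)$ be $T(x)$ plus a uniform noise on $[-s,s]$, reflected into $I_i$ at its endpoints.

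On each component, $P_i$ at least halves the variation. The noise does not increase the variation, and it moves $F$ by at most $s|F|_{TV}$ in $L^1$. Both preserve Lebesgue measure. Thus \textbf{(B1)} and the inequality in \textbf{(B3)} hold with $\alpha=\gamma=1/2$, and $\|(\tilde P_{\eps,i}-P_i)F\|_1\le s\|F\|$. Put
\[
q=e^{-1/\eps^2},\qquad\Delta^\eps=\{x:\,||x|-1/2|\le\eps\}.
\]
Below, $T_\eps$ differs from $\tilde T_\eps$ only by a change of component of probability at most $q$, and $s\le\eps$. Hence \textbf{(B2)} holds with $q_\eps=q$, $\gamma_1=3$ and $\gamma_2=4$. Also, $M_\eps$ is of order $1/s$.

\subsection{Metastability can fail without (B5)}

Fix $c>0$ and set
\[
n=\lceil c/q\rceil,\quad s=2^{-n}\eps,\quad\beta_\eps=(2\eps q)^{-1},\quad J=[1/3-\eps,1/3+\eps].
\]
Let $T_\eps(x)=\tilde T_\eps(x)$, except that for $|x|\in J$ the sign of the result is reversed, independently, with probability $q$.

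Normalised Lebesgue measure is invariant. The density of $|X_k|$ tends to $1$ uniformly, also in the starting point, and both signs can follow a visit to $\pm J$. So Doeblin's condition holds, and the chain is aperiodic with a unique invariant measure. Moreover $\theta_\eps(1,2)=\theta_\eps(2,1)=1/(1-2\eps)\to1$. The hypotheses of \cite{MV}, including (b) and (H0), are therefore satisfied, while
\[
(q+\beta_\eps^{-1})\log M_\eps\to c\log2 .
\]

Start at $1/3$. Then $||X_k|-1/3|\le(2^k-1)s$, so $|X_k|\in J$ for $k\le n$. The number of reversals in these $n$ steps is binomial with parameters $n$ and $q$, independently of $|X|$. The steps take mean time $n/\beta_\eps\to0$. Thus $Y_\eps$ jumps within a time $o(1)$ with probability at least $1-e^{-c}-o(1)$, and $\mfC_\mcL$ fails for every $\mcL$.

Condition $\mfR^{(1)}$ fails too. Take $\lambda=4$, $g(1)=-1$ and $g(2)=1$, so that $F_\eps$ is odd. Suppose that $F_\eps=f_\eps+o(1)$ uniformly on $\mcE_2^\eps$, for constants $f_\eps$. The resolvent equation gives $\|K^nF_\eps-F_\eps\|_\infty\le2n/\beta_\eps$. Evaluating at $1/3$, we get $f_\eps=(1-2q)^nf_\eps+o(1)$, and so $f_\eps\to0$. But from the uniform law on $I_2$, the mean number of reversals by time $t$ equals $t$. This gives the contradiction
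\[
\int_{I_2}F_\eps\ge\int_0^\infty e^{-4t}(1-2t-2\eps)\,dt\to\frac18 .
\]

\subsection{The rate must involve $M_\eps$}
\label{SecEx2}

Now set $n=\lceil q^{-1/2}\rceil$, $s=2^{-n}q$ and $\beta_\eps=1/q$. With probability $1-q$, let $T_\eps(x)=\tilde T_\eps(x)$. Otherwise send $x$ to the other component, at a point whose modulus is uniform on $[1/3-s,1/3+s]$.

Here $q\log M_\eps$ is of order $\sqrt q$, so \textbf{(B5)} holds. Reversals occur at rate one and land in the wells, so the process is metastable, and $\mu_\eps(I_i)=1/2$ by symmetry. If one of the last $n$ steps was a reversal, then $||X_k|-1/3|\le q$. Hence $\mu_\eps$ gives this set mass at least $1-(1-q)^n\sim\sqrt q$, whereas $(\mu_1+\mu_2)/2$ gives it mass $2q$. The bound of Theorem~\ref{Tss} thus has the correct order. Without $M_\eps$, and with $d_\eps=s$, it would be $O(q\log(1/q))$.

\section{Final remarks}
\label{SecFin}

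The dynamics enters the proof of Theorem~\ref{Tmain} only through \eqref{mix}, \eqref{hole} and the bound $q_\eps$ on the probability of changing component. The argument therefore applies on any state space where these are available. It never divides an error by $\mu_\eps(\mcE_i^\eps)$, which is why wells of vanishing mass are allowed. As in \cite{MV}, the convergence \eqref{H0} has to be checked separately in each model.

\section{Proof of results}
\label{SecProofs}

From now on we drop the index $\eps$ where no confusion can arise.

\subsection{Proof of Theorem \ref{Tgap}}

Fix $i$ and write $P=P_i$, $\tilde P=\tilde P_{\eps,i}$ and $h=\sqrt{\eps+q}$.

\begin{lemma}
\label{Lclose}
For $F\in BV(I_i)$, $\ \|(\tilde P-P)F\|_1\le Ch\|F\|$.
\end{lemma}

\begin{proof}
By \textbf{(B2)} and \textbf{(B3)}, $\mathbb E|\tilde T^i_\eps(x)-T(x)|\le Ch^2$ for $x\in I_i$. Extend $H=(\tilde P-P)F$ by zero to $\mathbb R$. Its variation is at most $C\|F\|$, because both operators are uniformly bounded on $BV$ and $I_i$ has finitely many endpoints. Its primitive is
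\[
U(y)=\int_{I_i}F(x)\,\mathbb E\big[\mathbf 1\{\tilde T^i_\eps(x)\le y\}-\mathbf 1\{T(x)\le y\}\big]\,dx ,
\]
so $\|U\|_1\le Ch^2\|F\|_1$ by Fubini's theorem. The average of $H$ over $[y,y+h]$ is $(U(y+h)-U(y))/h$, and it is within $h|H|_{TV}$ of $H$ in $L^1$. Therefore $\|H\|_1\le h|H|_{TV}+2\|U\|_1/h\le Ch\|F\|$.
\end{proof}

Let $a_\eps(n)$ be the norm of $\tilde P^n$ on the $BV$ functions of integral zero, and let $a(n)=\limsup_{\eps\to0}a_\eps(n)$. For such a function with $\|F\|\le1$, the identity
\[
\tilde P^n-P^n=\sum_{k<n}\tilde P^{n-1-k}(\tilde P-P)P^k
\]
and the lemma give $\|\tilde P^nF\|_1\le\Lambda\alpha^n+Cnh$, since $\tilde P$ contracts $L^1$.

Choose $r$ with $\max\{\alpha,\gamma\}<r<\bar\alpha$, and then $b\ge1$ with $B\gamma^b\le r^b$. Applying \textbf{(B3)} to $\tilde P^nF$ gives $a(n+b)\le r^ba(n)+D\Lambda r^n$. By induction,
\[
a(kb)\le r^{kb}(1+kD\Lambda r^{-b}).
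\]
Hence $a(\ell)<\bar\alpha^\ell$ for some $\ell\ge1$, and $a_\eps(\ell)\le\bar\alpha^\ell$ for small $\eps$. Since $a_\eps$ is submultiplicative and uniformly bounded, $a_\eps(n)\le C\bar\alpha^n$ for all $n$.

The increments $\tilde P^n(\tilde Pp_i-p_i)$ are now summable in $BV$, so $\tilde P^np_i$ converges to a fixed probability density $\tilde p^i$. Letting $n\to\infty$ in \textbf{(B3)} gives $\|\tilde p^i\|\le D$. To finish, apply the bound on $a_\eps(n)$ to $F-\tilde p^i\int F$. \qed

\subsection{Proof of Theorem \ref{Tmain}(i)}

Let $\tilde\mu^i$ be the measure with density $\tilde p^i$. For $x\in I_i$ and $n\ge1$, we claim that
\begin{equation}
\label{mix}
d_{TV}(K^n(x,\cdot),\tilde\mu^i)\le\delta_n:=(n+1)q+\bar\Lambda\bar\alpha^{n-1}M .
\end{equation}
Indeed, run $\tilde T^i_\eps$ with the same noise as $X$. The two chains agree until $X$ leaves $I_i$, which happens within $n$ steps with probability at most $nq$. After one step, the law of the restricted chain is the measure with density $\rho_\eps(x,\cdot)|_{I_i}$ plus a positive measure of mass at most $q$. Applying Theorem~\ref{Tgap} to that density proves \eqref{mix}.

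By \textbf{(B5)} we can fix integers $N=N_\eps$ with $\log M\ll N\ll\min\{q^{-1},\beta\}$. Then
\[
Nq\to0,\qquad N/\beta\to0,\qquad\delta_N\to0 .
\]

\emph{Condition $\mfR^{(1)}$.} We have $\|F_\eps\|_\infty\le\|g\|_\infty/\lambda$ and $\beta(KF_\eps-F_\eps)=\lambda F_\eps-G$. Hence $\|K^NF_\eps-F_\eps\|_\infty\le2N\|g\|_\infty/\beta$. By \eqref{mix},
\[
\sup_{x\in I_i}\Big|F_\eps(x)-\int F_\eps\,d\tilde\mu^i\Big|\le2\|g\|_\infty\Big(\frac N\beta+\frac{\delta_N}\lambda\Big)\to0 .
\]

\emph{Condition $\mfD$.} The densities $\tilde p^i$ are uniformly bounded. Applying \eqref{mix} to the last $N$ steps, we get for all $x$ and $n\ge N$
\begin{equation}
\label{hole}
K^n(x,\Delta)\le\eta:=\delta_N+C\Leb(\Delta)\to0 .
\end{equation}
In particular, for small $\eps$ the chain visits $\mcE$ infinitely often, so $Y_\eps$ and $R$ are well defined. The first $N$ holding times have total mean $N/\beta$, and the holding times are independent of $X$. Therefore, for every $x$,
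\begin{equation}
\label{disc}
\bE_x\int_0^\infty e^{-\lambda t}\chi_\Delta(\xi_\eps(t))\,dt\le\frac N\beta+\frac\eta\lambda\to0 ,
\end{equation}
which implies $\mfD$. \qed

\subsection{The exit law and proof of Theorem \ref{Tmain}(ii)}

Consider the measure $m(dx,dy)=\mu_\eps(dx)R(x,dy)$ on $\mcE\times\mcE$. Both of its marginals equal $\mu_\eps|_\mcE$. This is the classical invariance under a first return, and we recall the reason. For $A\subset\mcE$, stationarity shows that the part of $m(\mcE\times A)$ coming from returns in at most $k$ steps is the $\mu_\eps$-probability that $X_k\in A$ and $X_l\in\mcE$ for some $l<k$. So $m(\mcE\times A)\le\mu_\eps(A)$, and equality follows because the total masses agree.

Write $\check\mcE_i=\mcE\setminus\mcE_i$. Equality of the marginals says that the flux into a well equals the flux out of it:
\begin{equation}
\label{flux}
\sum_j\mu_\eps(\mcE_j)\theta_\eps(j,i)=\beta\,m(\check\mcE_i\times\mcE_i)=\beta\,m(\mcE_i\times\check\mcE_i)=\mu_\eps(\mcE_i)\theta_\eps(i).
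\end{equation}

Let $t_0=0$, let $t_1<t_2<\cdots$ be the jump times of $Y_\eps$, and let $y_1,y_2,\dots$ be the states entered. If there is no $k$-th jump, put $t_k=\infty$.

\begin{lemma}
\label{Lexit}
For $\lambda>0$, $i\ne j$ and $x\in\mcE_i$,
\[
\Big|\bE_x\big[e^{-\lambda t_1};\,y_1=j\big]-\frac{\theta_\eps(i,j)}{\lambda+\theta_\eps(i)}\Big|\le2\Big(Nq+\frac{\lambda N}\beta+\delta_N\Big).
\]
\end{lemma}

\begin{proof}
Let $\sigma\ge0$ be the hitting time of $\check\mcE_i$ by $X$, and let $V$ be the number of visits to $\mcE_i$ before $\sigma$. With $z=\beta/(\beta+\lambda)$, define
\[
u(x)=\bE_x\big[z^V;\ \sigma<\infty,\ X_\sigma\in\mcE_j\big],\qquad x\in I.
\]
For $x\in\mcE_i$, the time $t_1$ is a sum of $V$ holding times, so $u(x)$ is the expectation in the statement.

\emph{The function $u$ is almost constant.} Let $x\in I_i$. Outside an event of probability at most $Nq$, the first $N$ steps stay in $I_i$. Deleting them then leaves $X_\sigma$ unchanged and lowers $V$ by at most $N$. Hence $|u(x)-K^Nu(x)|\le Nq+1-z^N$. By \eqref{mix}, on all of $I_i$ the function $u$ is within $Nq+\lambda N/\beta+\delta_N$ of the constant $\int u\,d\tilde\mu^i$.

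\emph{An average of $u$ is known.} On $\mcE_i$ we have $u=zRu$, while $u=\chi_{\mcE_j}$ on $\check\mcE_i$. Integrating the first identity over $\mcE_i$ gives
\[
\Big(1+\frac\lambda\beta\Big)\int_{\mcE_i}u\,d\mu_\eps=\int_{\mcE_i\times\mcE_i}u(y)\,m(dx,dy)+m(\mcE_i\times\mcE_j).
\]
Since the second marginal of $m$ is $\mu_\eps|_\mcE$, we also have
\[
\int_{\mcE_i}u\,d\mu_\eps=\int_{\mcE_i\times\mcE_i}u(y)\,m(dx,dy)+\int_{\check\mcE_i\times\mcE_i}u(y)\,m(dx,dy).
\]
Subtracting and multiplying by $\beta$, we obtain
\[
\lambda\int_{\mcE_i}u\,d\mu_\eps+\beta\int_{\check\mcE_i\times\mcE_i}u(y)\,m(dx,dy)=\mu_\eps(\mcE_i)\,\theta_\eps(i,j).
\]
The left-hand side integrates $u$ against a positive measure on $\mcE_i$, whose mass is $\mu_\eps(\mcE_i)(\lambda+\theta_\eps(i))$ by \eqref{flux}. Thus $\theta_\eps(i,j)/(\lambda+\theta_\eps(i))$ is an average of $u$ over $\mcE_i$, and the lemma follows.
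\end{proof}

\emph{\eqref{H0} implies $\mfC_\mcL$.} Start from $x_\eps\in\mcE_{i_0}$. For $n\ge0$, $\lambda_k>0$ and $i_k\in S$, let
\[
\Phi=\prod_{k=1}^ne^{-\lambda_k(t_k-t_{k-1})}\mathbf 1\{y_k=i_k\},
\]
with $\Phi=0$ if $t_n=\infty$. The bound in Lemma~\ref{Lexit} is uniform in $x$, so the strong Markov property at the successive changes of well gives
\[
\bE_{x_\eps}\Phi\to\prod_{k=1}^n\frac{\theta(i_{k-1},i_k)}{\lambda_k+\theta(i_{k-1})}.
\]
This is the expectation of $\Phi$ for the $\mcL$-chain.

It follows that $(t_k,y_k)_{k\ge1}$ converges in law. To include jumps that never occur, regard each pair as a point of the one-point compactification of $[0,\infty)\times S$. The sequences with nondecreasing times form a compact metrisable space. On it the functions $\Phi$ are continuous, separate points and span an algebra containing the constants, so the Stone--Weierstrass theorem applies.

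The path is a Skorohod-continuous function of this sequence wherever the finite times $t_0,t_1,\dots$ are distinct and $t_k\to\infty$: match the jumps by a piecewise linear time change. The $\mcL$-chain has these properties almost surely. This proves $\mfC_\mcL$, and with part (i), metastability.

\emph{$\mfC_\mcL$ implies \eqref{H0}.} The functional $e^{-t_1}\mathbf 1\{y_1=j\}$ of the path is bounded and continuous. By Lemma~\ref{Lexit},
\[
\frac{\theta_\eps(i,j)}{1+\theta_\eps(i)}\to\frac{\theta(i,j)}{1+\theta(i)}.
\]
Summing over $j$ gives $\theta_\eps(i)\to\theta(i)$, and \eqref{H0} follows.

\emph{$\mfC_\mcL$ implies $\mfR_\mcL$.} Let $s(r)\ge r$ be the time at which $\xi_\eps$ has spent time $r$ in $\mcE$. A change of variables gives $F_\eps(x)=\bE_x\int_0^\infty e^{-\lambda s(r)}g(Y_\eps(r))\,dr$ and
\[
\int_0^\infty\big(e^{-\lambda r}-e^{-\lambda s(r)}\big)\,dr=\int_0^\infty e^{-\lambda t}\chi_\Delta(\xi_\eps(t))\,dt .
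\]
By \eqref{disc}, replacing $s(r)$ with $r$ changes $F_\eps$ by $o(1)$, uniformly in $x$. The resulting functional of $Y_\eps$ is bounded and continuous. Hence $F_\eps(x_\eps)\to(\lambda-\mcL)^{-1}g(i)$ for all choices of $x_\eps\in\mcE_i$, which is $\mfR_\mcL$. \qed

\subsection{Proof of Theorem \ref{Tss}}

Since $\mu_\eps=\mu_\eps K^n$, integrating \eqref{mix} gives, for every $n\ge1$,
\[
d_{TV}\Big(\mu_\eps,\sum_i\mu_\eps(I_i)\tilde\mu^i\Big)\le\delta_n .
\]
Taking $n$ to be a suitable multiple of $\log(M/q)$ bounds this by $Cq\log(M/q)$. Next, as in \cite{MV}, telescoping and \textbf{(B1)} give
\[
\|\tilde p^i-p_i\|_1\le n\|\tilde p^i-P_i\tilde p^i\|_1+\|P_i^n\tilde p^i-p_i\|_1\le D(nd_\eps+\Lambda\alpha^n).
\]
Taking $n$ to be a suitable multiple of $\log(1/d_\eps)$ proves the stated bound.

Finally, $\mu_\eps(\Delta)\le\eta\to0$ by \eqref{hole}. If the process is $\mcL$-metastable, then \eqref{H0} holds. By \eqref{flux}, every limit point of $(\mu_\eps(\mcE_i))_{i\in S}$ is then an invariant probability of $\mcL$. If $\mcL$ is irreducible, it equals $\pi$. \qed

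\end{document}
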